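\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,enumitem,hyperref}

\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Flag}{Flag}
\DeclareMathOperator{\Lag}{Lag}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\inte}{int}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\w}{\mathsf{w}}
\newcommand{\pr}{\mathrm{pr}}
\setlist[enumerate]{label=\normalfont{(\roman*)}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{corr}[thm]{Corollary}
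\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\newtheorem{xmpl}[thm]{Example}
\newtheorem*{prblm}{Problem}
\newtheorem*{qstn}{Question}

\title[Domains of discontinuity and unipotent quotients]{Topology of domains of discontinuity in all complex flag varieties via unipotent quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\section{Introduction}
Let $S$ be a closed oriented surface of genus $g\geq 2$, let $\Gamma=\pi_1(S)$, and let $\phi:\Gamma\to\SL(2,\R)$ be Fuchsian. The limit set of $\Gamma$ in $\CP^1$ is a circle, and the quotient of its complement consists of two copies of $S$. One can regard this quotient as a bundle over $S$ whose fiber is the double of a point. We show that this description persists in higher rank, with the point replaced by a handlebody modeled on a union of Schubert cells.

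Let $G$ be a connected complex semisimple Lie group and $\F$ a flag variety of $G$ of complex dimension $n$. A balanced ideal $I$ selects half of the Schubert cells of $\F$. Their union $\Phi$ is called the thickening of a point. Call a homomorphism $\iota:\SL(2,\R)\to G$ \emph{admissible} if $\iota\circ\phi$ satisfies the Anosov condition required by $I$. The principal homomorphism is always admissible. Kapovich, Leeb and Porti \cite{KLP}, extending work of Guichard and Wienhard \cite{GW}, remove from $\F$ one translate of $\Phi$ for each point of the limit curve. This leaves a domain of discontinuity $\Omega_\iota$ with closed quotient manifold
\[\W_\iota=\Gamma\backslash\Omega_\iota.\]
Alessandrini, Maloni, Tholozan and Wienhard \cite{AMTW} proved that $\W_\iota$ fibers smoothly over $S$ with structure group $\SO(2)$. Their proof does not identify the fiber $M_\iota$.

\begin{prblm}
Describe the manifold $M_\iota$ and its circle action.
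\end{prblm}

Hart \cite[Theorem A]{Hart} solved this problem for the classical groups when $n=3$, using the classification of circle actions on $4$--manifolds. Our main result has no restriction on the group or the dimension. We assume throughout that $\Phi$ has complex codimension at least $2$. This is automatic unless $G$ has a factor of rank one, and the excluded case is trivial (Remark \ref{codim}).

\begin{thma}
Let $I$ be a balanced ideal for a flag variety $\F$ of $G$, and let $\iota$ be admissible and normalized as in Section \ref{sec:anosov}. Let $U\cong\C$ be the group of upper triangular unipotent matrices in $\SL(2,\C)$.
\begin{enumerate}
\item The quotient $(\F\setminus\Phi)/U$ is a complex manifold. It is the interior of a compact manifold $Y_\iota$ homotopy equivalent to $\Phi$, and $M_\iota$ is diffeomorphic to the double of $Y_\iota$. Equivariantly, $M_\iota$ consists of two copies of $Y_\iota$ glued by the Weyl element of $\SU(2)$. The circle acts on one copy by the holomorphic action induced from $\F$, and on the other by its inverse.
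\item The diffeomorphism type of $M_\iota$ does not depend on $\iota$. It is the double of a handlebody with exactly one handle, of index $2j$, for each Schubert cell of complex dimension $j$ in $\Phi$.
\item If $\Phi$ is smooth, its normal bundle $\nu$ has a nowhere vanishing holomorphic section. For any such section $\sigma$, the fiber $M_\iota$ is diffeomorphic to the sphere bundle $S(\nu/\R\sigma)$ over $\Phi$.
\item If $n=3$ and $b=b_2(\F)$, then $M_\iota$ is diffeomorphic to $\#^b(S^2\times S^2)$ when $\F$ is spin, and to $\#^b(\CP^2\#\overline{\CP}{}^2)$ otherwise.
\end{enumerate}
\end{thma}

Part (iv) contains the three diffeomorphism types in Hart's theorem, and also the two product cases stated without proof in \cite{Hart}. Part (iii) computes the fiber in infinite families. Give $\C^m$ a non-degenerate bilinear form, skew for even $m$ and symmetric for odd $m$. Let $\LL_m$ be the variety of maximal isotropic subspaces, and $\mathcal U$ its tautological bundle. For all $k\geq2$ and all admissible $\iota$ we obtain the following table.
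\[\renewcommand{\arraystretch}{1.2}\begin{array}{c|c|c}
\F&\Phi&M_\iota\\\hline
\LL_{2k}=\Lag(\C^{2k})&\Lag(\C^{2k-2})&S(\mathcal U\oplus\R)\\
\LL_{2k+1}&\LL_{2k-1}&\LL_{2k-1}\times S^{2k-2}\\
\text{quadric in }\CP^{2k}&\CP^{k-1}&S\big((\mathcal O(1)\oplus T^*\Phi(2))/\R\sigma\big)\\
\CP^{2k-1}&\CP^{k-1}&S(T\Phi\oplus\R)
\end{array}\]

Each of the three varieties $\Flag(\C^3)$, $\CP^3=\LL_5$ and $\Lag(\C^4)=\LL_4$ treated by Hart has one irreducible and one reducible admissible homomorphism. The two circle actions differ, and he left the following open.

\begin{qstn}[\cite{Hart}]
Do the two homomorphisms have diffeomorphic quotient manifolds?
\end{qstn}

The answer is no for $\Flag(\C^3)$ and yes for the other two varieties. The positive answer holds in every dimension.

\begin{thmb}\leavevmode
\begin{enumerate}
\item Let $m\geq4$, let $G$ be $\Sp(m,\C)$ or $\SO(m,\C)$ according to the parity of $m$, and let $\Phi\subseteq\F=\LL_m$ consist of the subspaces containing a given isotropic line. Then all admissible $\iota$ have diffeomorphic quotients $\W_\iota$. For $m=2k+1$, this manifold is the twistor space of $S\times S^{2k-2}$. For $m=2k$, it is
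\[\{(x,J)\in S\times\mathfrak{sp}(k):J^2=-1,\ J_{11}\in\R\psi(x)\},\]
where $\mathfrak{sp}(k)$ is the space of skew-Hermitian quaternionic $k\times k$ matrices and $\psi$ is a smooth map of degree $g-1$ from $S$ to the sphere of unit imaginary quaternions.
\item Let $G=\SL(3,\C)$ and $\F=\Flag(\C^3)$. For every $g\geq2$, the quotients for the irreducible and the reducible homomorphism are not homotopy equivalent.
\end{enumerate}
\end{thmb}

The diffeomorphism type of the quotient is constant on components of the space of Anosov representations \cite[Theorem 9.12]{GW}, \cite{DS}. Both theorems therefore apply to quasi-Hitchin representations. It also follows from (ii) that the irreducible and reducible Fuchsian representations into $\SL(3,\C)$ lie in different components of the space of Borel Anosov representations. This answers part (1) of the second question in \cite{Hart}. We do not address its other two parts, and we do not reprove Hart's normal forms for the circle actions in terms of Hirzebruch surfaces.

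Several earlier results concern $n>3$. For principal $\iota$, Dumas and Sanders \cite{DS} computed the homology of $\Omega_\iota$ from that of $\Phi$, and Theorem A(ii) realizes their formula geometrically. Alessandrini, Davalo and Li \cite{ADL} determined the bundle for $\F=\CP^{2k-1}$, for the principal and the diagonal homomorphism, and showed that the two bundles agree. Thus those cases of the last row of the table, and the comparison in Theorem B(i) for $m=5$, are theirs. Davalo \cite{Dav} realized the fiber, for certain metric thickenings, as the base of a pencil of tangent vectors to the symmetric space. Finally, \cite{Hart} announces work relating the $h$-cobordism type of the fiber to $\Phi$. That work was not available to us, and it may overlap with Theorem A.

We begin by extending $\iota$ to $\SL(2,\C)$ and mapping $\F$ to $\overline{\HH^3}$. The use of $\SL(2,\C)$ in this problem goes back to the three-dimensional examples of \cite{DS} and \cite{AMTW}. The preimage of a complete geodesic with its endpoints is a possibly singular model of the fiber, and we smooth it using the quotient by $U$. The result is analogous to the relation between symplectic cross-sections and unipotent quotients in \cite{GJS}, but no polarization is needed. Homomorphisms from $\SL(2,\C)$ are rigid, whereas their unipotent subgroups can be deformed to principal ones. The main point of the proof is that a real one-parameter subgroup, suitably chosen, acts properly on $\F\setminus\Phi$ uniformly along this deformation.

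\medskip\noindent\textbf{Outline of the paper.} Sections \ref{sec:lie} and \ref{sec:anosov} contain the background. Section \ref{sec:unip} describes the fiber as a double and compares different homomorphisms. Section \ref{sec:fibers} completes the proof of Theorem A and derives the table. Section \ref{sec:quot} proves Theorem B.

\section{Lie theory and flag varieties}\label{sec:lie}
Fix opposite Borel subgroups $B,B^-$ of $G$, with simple roots $\Delta$, Weyl group $W$ and longest element $w_0$. Let $\mathfrak n$ be the nilradical of the Lie algebra $\mathfrak b$ of $B$. For $\eta\subseteq\Delta$, let $P_\eta\supseteq B$ be the parabolic subgroup with Weyl group $W_\eta=\langle s_\alpha:\alpha\notin\eta\rangle$, and let $\F_\eta=G/P_\eta$. We fix $\F=\F_\eta$.

\subsection{Balanced ideals and thickenings}
A subset $I\subseteq W/W_\eta$ is a \emph{balanced ideal} if it is downward closed in the Bruhat order and its complement is $w_0I$. The set $\theta=\{\alpha\in\Delta:s_\alpha I\neq I\}$ is then invariant under $-w_0$. The subvariety
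\[\Phi=\bigcup_{w\in I}BwP_\eta/P_\eta\]
is $P_\theta$--invariant, so each $x=\gamma P_\theta\in\F_\theta$ has a thickening $\Phi_x=\gamma\Phi$. The relation $f\in\Phi_x$ is closed. Being a connected union of even-dimensional cells, $\Phi$ is simply connected.

Put $x_+=P_\theta$, $x_-=w_0P_\theta$ and $\Phi_\pm=\Phi_{x_\pm}$. Two flags are \emph{transverse} if they form a translate of the pair $(x_+,x_-)$. Since $I$ is balanced,
\[V:=\F\setminus\Phi_+=\bigcup_{w\notin I}BwP_\eta/P_\eta,\qquad \Phi_-=\bigcup_{w\notin I}B^-wP_\eta/P_\eta.\]
The projective variety $\Phi_+\cap\Phi_-$ is invariant under the maximal torus and contains no fixed point, so it is empty. Hence transverse flags have disjoint thickenings.

\begin{rem}\label{codim}
A Schubert divisor is the preimage of an ample divisor in some $\F_{\{\alpha\}}$. It can miss one of its translates only if $\F_{\{\alpha\}}=\CP^1$. So if $\Phi$ has codimension one, then $\F=\CP^1\times\F'$, $\Phi=\{\mathrm{pt}\}\times\F'$ and $M_\iota=\F'\sqcup\F'$. We have excluded this case. By balance, $\Phi$ then contains every Schubert curve, and $n\geq3$.
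\end{rem}

A sequence $\gamma_j\in G$ \emph{contracts from $y$ to $x$} if it converges to the constant map $x$, locally uniformly on the set of flags in $\F_\theta$ transverse to $y$. The next lemma is due to Kapovich, Leeb and Porti \cite{KLP}.

\begin{lem}\label{dyn}
If $\gamma_j$ contracts from $y$ to $x$ and $f_j\to f\notin\Phi_y$, then every limit point of $\gamma_jf_j$ lies in $\Phi_x$.
\end{lem}
\begin{proof}
We may take $y=x_+$. Then $f=bwP_\eta$ with $b\in B$ and $w\notin I$, so $f\in\Phi_z$ for the flag $z=bx_-$, which is transverse to $y$. Write $f_j=k_jf$ with $k_j\to1$ in $G$. Then $\gamma_jf_j\in\Phi_{\gamma_jk_jz}$ and $\gamma_jk_jz\to x$.
\end{proof}

\subsection{Nilpotent elements}
We use two standard facts \cite{Kos}, \cite[Chapters 3--4]{CM}.
\begin{enumerate}[label=(N\arabic*)]
\item Let $h$ and $e$ be the neutral and positive elements of an $\mathfrak{sl}_2$--triple, with $h$ dominant. Then $\alpha(h)\in\{0,1,2\}$ for all $\alpha\in\Delta$. The orbit of $e$ under the centralizer of $h$ is open in the $2$--eigenspace of $\operatorname{ad}h$.
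\item The elements of $\mathfrak n$ with a non-zero component in every simple root space form a single $B$--orbit. They are called \emph{principal}.
\end{enumerate}

\section{Anosov representations and domains of discontinuity}\label{sec:anosov}
\subsection{Admissible homomorphisms}
Extend $\iota$ holomorphically to $\SL(2,\C)$, and let this group act on flag varieties through $\iota$. Write
\[E=\begin{bmatrix}0&1\\0&0\end{bmatrix},\quad F=\begin{bmatrix}0&0\\1&0\end{bmatrix},\quad d_\lambda=\begin{bmatrix}\lambda&0\\0&\lambda^{-1}\end{bmatrix},\quad \w=\begin{bmatrix}0&-1\\1&0\end{bmatrix}.\]
Put $u_t=\exp(tE)$, $U=\{u_t:t\in\C\}$ and $C=\{d_\lambda:|\lambda|=1\}$. Let $e=d\iota(E)$ and $h=d\iota([E,F])$. We normalize $\iota$ by conjugation so that $h$ is dominant.

\begin{defn}
The homomorphism $\iota$ is \emph{admissible} if $\alpha(h)>0$ for all $\alpha\in\theta$. It is \emph{principal} if $\alpha(h)=2$ for all $\alpha\in\Delta$.
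\end{defn}

Admissibility is the condition for $\iota\circ\phi$ to be $\theta$--Anosov \cite[Proposition 4.7]{GW}. We assume it from now on, and often omit the subscript $\iota$.

The flags transverse to $x_\mp$ form an affine chart $\mathcal A_\pm$ centered at $x_\pm$. The element $d_\lambda$ acts diagonally in these charts, by positive powers of $\lambda$ on $\mathcal A_-$ and negative powers on $\mathcal A_+$. So it contracts from $x_-$ to $x_+$ as $\lambda\to\infty$, and from $x_+$ to $x_-$ as $\lambda\to0$. There is an equivariant map $\xi:\CP^1\to\F_\theta$ with $\xi(\infty)=x_+$ and $\xi(0)=\w x_+=x_-$. It sends distinct points to transverse flags. We write $\Phi_t=\Phi_{\xi(t)}$.

Use the model $\HH^3=\{(z,r):z\in\C,\ r>0\}$, in which $\SU(2)$ fixes $o=(0,1)$. The Cartan decomposition of $\SL(2,\C)$ shows that, for $a,b\in\CP^1$,
\begin{equation}\label{KAK}
\gamma_jo\to a\ \text{ and }\ \gamma_j^{-1}o\to b\quad\Longrightarrow\quad\gamma_j\text{ contracts from }\xi(b)\text{ to }\xi(a).
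\end{equation}

\subsection{Smooth fibrations}
We replace $\SL(2,\R)$ by its conjugate $H=\SU(1,1)$. Then $\HH^2$ is the unit disc, $\SO(2)$ becomes $C$, and $H=\exp(\mathfrak m)C$ with $\mathfrak m=\{bE+\bar bF:b\in\C\}$. Set
\[\Omega=\F\setminus\bigcup_{|t|=1}\Phi_t,\qquad\widehat\Omega=\F\setminus\bigcup_{t\in\CP^1}\Phi_t.\]
By \cite{KLP}, a $\theta$--Anosov group acts properly and cocompactly on the complement of its thickened limit set. Applying this to uniform lattices, we see that $H$ acts properly and cocompactly on $\Omega$, and that $\SL(2,\C)$ does so on $\widehat\Omega$.

Abels' theorem \cite{Ab} says that a manifold with a smooth proper action of a connected Lie group has a smooth equivariant map to the quotient of the group by a maximal compact subgroup. As in \cite{AMTW}, we obtain equivariant fibrations
\[p:\Omega\to\HH^2,\qquad q:\widehat\Omega\to\HH^3\]
with closed fibers $M=p^{-1}(0)$ and $N=q^{-1}(o)$. The quotient manifold is
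\[\W=\PP\times_CM,\qquad\PP=\Gamma\backslash H.\]
Here $\PP/\{\pm1\}$ is the unit tangent bundle of $S$, of Euler number $\pm(2g-2)$, and $\PP$ has Euler number $\pm(g-1)$. (These two values are interchanged in the corollaries of \cite[Section 6]{Hart}.) The sign does not affect the total space, because $S$ has an orientation-reversing diffeomorphism.

\begin{lem}\label{basic}\leavevmode
\begin{enumerate}
\item The manifold $N$ is non-empty, and $\Omega$ and $M$ are connected and simply connected.
\item Sending $\Phi_t$ to $t$ extends $p$ and $q$ to continuous maps $\bar p:\F\to\overline{\HH^2}$ and $\bar q:\F\to\overline{\HH^3}$.
\item Up to $C$--equivariant diffeomorphism, $M$ does not depend on $p$.
\end{enumerate}
\end{lem}
\begin{proof}
The complements of $\Omega$ and $\widehat\Omega$ are semi-algebraic, of real codimension at least $3$ and $2$. Since $\F$ is simply connected, (i) follows.

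For (ii), it suffices to consider $f_j\in\widehat\Omega$ converging to $f\in\Phi_t$. Write $f_j=\gamma_jn_j$ with $n_j\in N$. The sequence $\gamma_j$ diverges. If $q(f_j)=\gamma_jo$ accumulates at $a\in\CP^1$, then $f\in\Phi_a$ by \eqref{KAK} and Lemma \ref{dyn}, so $a=t$. The proof for $p$ is the same.

For (iii), join two choices by the geodesic homotopy $p_s$. Each $p_s$ is equivariant, hence a submersion. So $\{(f,s):p_s(f)=0\}$ is a compact $C$--manifold with an invariant submersion to $[0,1]$, and it is an equivariant product.
\end{proof}

\begin{lem}\label{slice}
Let $M'\subseteq\Omega$ be a compact $C$--invariant submanifold without boundary, of codimension $2$. Suppose that the vector fields of $\mathfrak m$ span a complement to $TM'$ everywhere, and that some $f\in M'$ satisfies $\{\gamma\in H:\gamma f\in M'\}=C$. Then $M'$ is equivariantly diffeomorphic to $M$.
\end{lem}
\begin{proof}
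The map $H\times_CM'\to\Omega$ is a proper local diffeomorphism to a connected manifold, hence a covering. The point $f$ has one preimage, so the map is a diffeomorphism. Thus $M'$ is the fiber of an equivariant map $\Omega\to H/C$, and Lemma \ref{basic}(iii) applies.
\end{proof}

\subsection{Neighborhoods and $h$-cobordisms}
The $s$-cobordism theorem is used in the following form \cite{Mil,St}. A smooth $h$-cobordism of dimension at least $6$, possibly relative to a boundary, is a product if its fundamental group is trivial or free.

\begin{lem}\label{top}\leavevmode
\begin{enumerate}
\item Let $A$ be a compact polyhedron embedded in a topological manifold $X$, possibly with boundary. Suppose that a semiflow on $X$ preserves $A$ and eventually moves each compact set into each neighborhood of $A$. Then $A\hookrightarrow X$ is a homotopy equivalence.
\item Let $Z'\subseteq\inte Z$ be compact manifolds of equal dimension whose inclusion is a homotopy equivalence. If $Z$, $\partial Z$ and $\partial Z'$ are connected and simply connected, then $Z\setminus\inte Z'$ is a simply connected $h$-cobordism.
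\end{enumerate}
\end{lem}
\begin{proof}
In (i), both spaces are absolute neighborhood retracts. So some neighborhood of $A$ can be deformed into $A$, within $X$ and fixing $A$. Together with the semiflow, this shows that the relative homotopy groups vanish. In (ii), the cobordism is simply connected by van Kampen's theorem. Its homology relative to $\partial Z'$ vanishes by excision, and relative to $\partial Z$ by duality.
\end{proof}

By Lemma \ref{dyn}, part (i) applies to the flow $d_\lambda$, $\lambda\to0$, on $V$. Hence $\Phi_-\hookrightarrow V$ is a homotopy equivalence.

\section{Unipotent quotients}\label{sec:unip}
Write $\bar q=(z,r)$ on $V$. The functions $z:V\to\C$ and $r:V\to[0,\infty)$ are continuous, and smooth where $r>0$. They satisfy
\[z\circ u_t=z+t,\quad r\circ u_t=r,\quad z\circ d_\lambda=\lambda^2z,\quad r\circ d_\lambda=|\lambda|^2r.\]
By \eqref{KAK}, every divergent sequence in $CU$ contracts from $x_+$ to $x_+$. Lemma \ref{dyn} then shows that $CU$ acts properly on $V$. As $U$ has no non-trivial compact subgroup, it acts freely. So $V/U$ is a complex manifold, on which the $d_\lambda$ act holomorphically. Define
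\[Y=\{r\leq1\}\subseteq V/U.\]
This is a manifold with boundary $N$. It is compact, being the image of $\bar q^{-1}(\{0\}\times[0,1])$. The flow of the $d_\lambda$ with $\lambda>0$ identifies $\{r>0\}$ with $N\times(0,\infty)$. Therefore $\inte Y$ is $C$--equivariantly diffeomorphic to $V/U$, and $Y\simeq V\simeq\Phi$.

\subsection{The fiber as a double}
The element $\w\in\SU(2)$ preserves $N$ and conjugates each element of $C$ to its inverse. Hence $Y\cup_\w Y$ has a $C$--action which is the given one on the first copy and its inverse on the second.

\begin{prop}\label{double}
The fiber $M$ is equivariantly diffeomorphic to $Y\cup_\w Y$. In particular, it is diffeomorphic to the double $\partial(Y\times[-1,1])$.
\end{prop}
\begin{proof}
\textbf{Step 1 -- A smooth slice for $U$.} Abels' theorem gives a smooth $CU$--equivariant map $z_0:V\to\C=CU/C$. Choose a smooth function $\beta:[0,\infty)\to[0,1]$ equal to $1$ near $0$ and to $0$ on $[1/2,\infty)$. The map
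\[\beta(r)z_0+(1-\beta(r))z\]
is smooth on $V$. It is equivariant, because $CU$ acts affinely on $\C$. Its zero set $\Sigma$ is therefore a $C$--invariant submanifold projecting diffeomorphically to $V/U$. Let $\Lambda=\{z=0\}\subseteq\HH^3$ be the vertical axis. Then $\Sigma$ agrees with $q^{-1}(\Lambda)$ where $r\geq1/2$. Put $\Sigma_1=\Sigma\cap\{r\leq1\}\cong Y$.

\textbf{Step 2 -- Gluing two slices.} For small $\lambda>0$, set
\[Y_\lambda=d_\lambda\Sigma\cap\{r\leq1\}=d_\lambda\Sigma_1\cup q^{-1}(\{0\}\times[\lambda^2,1]).\]
This projects to $Y$ by an equivariant diffeomorphism which is the identity on $N$. Let $\Pi=Ho$ be the unit hemisphere. The set $\bar q(d_\lambda\Sigma_1)$ is close to $(0,0)$, so $\bar q(Y_\lambda\setminus N)$ lies strictly inside $\Pi$. The element $\w$ reverses $\Lambda$ and exchanges the two sides of $\Pi$. Thus $Y_\lambda\cap\w Y_\lambda=N$, and
\[M'=Y_\lambda\cup\w Y_\lambda\]
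agrees with $q^{-1}(\Lambda)$ near $N$. So $M'$ is a closed submanifold of $\Omega$, equivariantly diffeomorphic to $Y\cup_\w Y$.

\textbf{Step 3 -- Applying Lemma \ref{slice}.} The fields of $\mathfrak m$ span a complement to $\Lambda$ in $\HH^3$, hence a complement to $q^{-1}(\Lambda)$ in $\widehat\Omega$. To treat $d_\lambda\Sigma_1$, note that
\[\Ad(d_\lambda^{-1})(bE+\bar bF)=\lambda^{-2}(bE+\lambda^4\bar bF).\]
The fields $bE$ span a complement to $T\Sigma$. By compactness, so do the fields $bE+\lambda^4\bar bF$ along $\Sigma_1$ when $\lambda$ is small. Since $\w$ normalizes $\mathfrak m$, transversality holds on all of $M'$. Finally, suppose that $f\in N$, $\gamma\in H$ and $\gamma f\in M'$. Then $\gamma o\in\Pi\cap\bar q(M')=\{o\}$, so $\gamma\in C$. Hence $M'\cong M$.

The last assertion holds because $\SU(2)$ is connected, so that $\w|_N$ is isotopic to the identity.
\end{proof}

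\subsection{Handle decompositions}
We recall a theorem of Smale \cite[Theorem B]{Sm}. Consider a vector field on a compact manifold, pointing outward along the boundary. Suppose that it is the gradient of a Morse function near each zero, that all limit sets of orbits consist of zeros, and that stable and unstable manifolds meet transversely. Then there is a Morse function, constant on the boundary and increasing along non-constant orbits, whose critical points are the zeros. The index of a zero is the dimension of its stable manifold.

\begin{prop}\label{handles}\leavevmode
\begin{enumerate}
\item Suppose that $C$ has finitely many fixed points in $\Phi_-$, as it does for principal $\iota$. Then $Y$ has a handle decomposition with exactly one handle, of index $2j$, for each Schubert cell of complex dimension $j$ in $\Phi$.
\item If $C$ fixes $\Phi_-$ pointwise, then $Y$ is a disc bundle over $\Phi_-$.
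\end{enumerate}
\end{prop}
\begin{proof}
Consider the flow $\exp(th)$, $t\in\R$, on $V/U$. It multiplies $r$ by $\exp(2t)$. So it points outward along $\partial Y$, and orbits with $r>0$ leave $Y$. The set $\{r=0\}$ is the bijective image of $\Phi_-$. Hence the zeros of the flow are the images of the fixed points in $\Phi_-$. By Lemma \ref{dyn}, these are all the fixed points in $V$. At such a point $f$, the tangent space of $V/U$ is $T_f\F/\C e(f)$, and $e(f)$ is a non-zero vector of weight $2$.

In case (i), these fixed points are the $wP_\eta$ with $w\notin I$, and their weights are non-zero. In linearizing holomorphic coordinates, the flow is the gradient flow of a non-degenerate quadratic form. The stable and unstable manifolds of $f$ in $\F$ are $B^-f\subseteq\Phi_-$ and $Bf\subseteq V$. These cells partition $\Phi_-$ and $V$, so their images are the stable and unstable manifolds in $V/U$, and all limit sets are zeros. The quotient removes a positive weight, so the index of $f$ is $2\dim_\C B^-f$.

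The cells $Bf'$ are $U$--invariant. Hence any intersection point of a stable and an unstable manifold lifts to a point $y\in B^-f\cap Bf'$. The equality $\mathfrak b^-y+\mathfrak by=T_y\F$ descends to $V/U$ and gives transversality. Smale's theorem now proves (i), since the cells $B^-f$ are the translates by $w_0$ of the cells of $\Phi$.

In case (ii), $\Phi_-$ is the fixed set in $V$, so it is smooth. The field $e$ has weight $2$ and is nowhere tangent to it, so $\Phi_-$ embeds in $V/U$. Its normal weights are positive, because the backward flow attracts all of $V$ to $\Phi_-$. The boundary of a small tubular neighborhood therefore meets each orbit in $\{r>0\}$ once, transversely. The same is true of $\partial Y$, so $Y$ is this neighborhood with a collar attached.
\end{proof}

\subsection{Comparison theorem}
Let $M_\pr$ and $Y_\pr$ be the manifolds attached to the principal homomorphism.

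\begin{thm}\label{hcob}
For every admissible $\iota$, the fiber $M_\iota$ is $h$-cobordant to $M_\pr$.
\end{thm}

We first deform $e$, using a scaling modeled on the usual $\C^\times$--action on a Slodowy slice. By (N1), we may conjugate $\iota$ by the centralizer of $h$ so that $e$ has a non-zero component along each simple root with $\alpha(h)=2$. Choose simple root vectors $E_\alpha$, and for $s\geq0$ put
\[e_s=e+\sum_{\alpha\in\Delta,\ \alpha(h)<2}s^{2-\alpha(h)}E_\alpha\in\mathfrak n.\]
Then $e_0=e$, and $e_s$ is principal for $s>0$. For $\lambda>0$ we have $\Ad(d_\lambda)e_{\lambda s}=\lambda^2e_s$, so
\begin{equation}\label{scale}
\exp(te_s)=d_\lambda\exp(t\lambda^{-2}e_{\lambda s})d_\lambda^{-1}\qquad(t\in\C).
\end{equation}
The proof needs two lemmas.

\begin{lem}\label{principal}
Let $X\in\mathfrak n$ be principal.
\begin{enumerate}
\item As $\tau\to\infty$ in $\C$, the element $\exp(\tau X)$ contracts from $x_+$ to $x_+$.
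\item For all but finitely many unit complex numbers $\zeta$, the flag $\exp(t\zeta X)x_-$ is transverse to $x_-$ for every real $t\neq0$.
\item The group $\exp(\R X)$ acts freely and properly on $V$. The quotient is the interior of a compact simply connected manifold with boundary $M_\pr$.
\end{enumerate}
\end{lem}

\begin{lem}\label{uniform}
Choose $\zeta$ as in Lemma \ref{principal}(ii) for $X=e_1$. Let $s_j\in[0,1]$ and $t_j\in\R$. If $f_j$ and $\exp(t_j\zeta e_{s_j})f_j$ stay in a compact subset of $V$, then $t_j$ is bounded.
\end{lem}

\begin{proof}[Proof of Theorem \ref{hcob}, given the lemmas]
With $\Sigma_1$ as in Proposition \ref{double}, let
\[Z=\{u_{i\zeta y}f:f\in\Sigma_1,\ y\in[-1,1]\}\subseteq V,\]
with its corners rounded. Then $\partial Z\cong M_\iota$. Since $V\cong U\times\Sigma$, the inclusion $Z\hookrightarrow V$ is a homotopy equivalence. For the same reason, the hypersurface $Z$ is transverse to the real flow of $\zeta e_0$ and meets each of its orbits at most once.

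We claim that the last two properties hold for $\zeta e_s$ when $s$ is small. Transversality follows from compactness. Suppose that $\exp(t_j\zeta e_{s_j})f_j=f_j'$ with $f_j,f_j'\in Z$, $t_j\neq0$ and $s_j\to0$. By Lemma \ref{uniform}, we may assume that $t_j$, $f_j$ and $f'_j$ converge. Injectivity at $s=0$ forces $t_j\to0$ and $\lim f_j=\lim f'_j=f$. But the map
\[(s,t,f')\mapsto(s,\exp(t\zeta e_s)f'),\qquad f'\in Z,\]
is injective near $(0,0,f)$ by the inverse function theorem. This contradiction proves the claim.

So for small $s>0$, the manifold $Z$ embeds in $V/\exp(\R\zeta e_s)$ with codimension zero, and the embedding is a homotopy equivalence. Lemmas \ref{principal}(iii) and \ref{top}(ii) give the $h$-cobordism.
\end{proof}

\begin{proof}[Proof of Lemma \ref{principal}]
By (N2), $X$ is conjugate under $B$ to the element $e$ of the principal homomorphism. The group $B$ preserves $x_+$ and $V$. So (i) follows from \eqref{KAK}. Moreover, $V/\exp(\R X)$ is a principal $\R$--bundle over $\inte Y_\pr$, hence is the interior of $Y_\pr\times[-1,1]$. Proposition \ref{double} gives (iii).

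For (ii), the set of $\tau\in\C$ with $\exp(\tau X)x_-\notin\mathcal A_+$ is algebraic. It is bounded by (i), so it is finite. Only finitely many lines $\R\zeta$ contain one of its non-zero points.
\end{proof}

\begin{proof}[Proof of Lemma \ref{uniform}]
Suppose that $|t_j|\to\infty$. By Lemma \ref{dyn}, it is enough to show that a subsequence of $\gamma_j=\exp(t_j\zeta e_{s_j})$ contracts from $x_+$ to $x_+$. We may assume that $t_j$ has constant sign $\pm$ and that $\tau_j=|t_j|s_j^2$ converges to some $\tau\in[0,\infty]$.

\textbf{Case (a): $\tau<\infty$.} Apply \eqref{scale} with $\lambda_j=|t_j|^{1/2}\to\infty$ to get
\[\gamma_j=d_{\lambda_j}\exp(\pm\zeta e_{\sqrt{\tau_j}})\,d_{\lambda_j}^{-1}.\]
The middle factors converge to $\gamma=\exp(\pm\zeta e_{\sqrt\tau})$, and we claim that $\gamma x_-\in\mathcal A_+$. If $\tau=0$, then $\gamma x_-=\xi(\pm\zeta)$, which is transverse to $\xi(0)$. If $\tau>0$, then $\gamma=d_{\sqrt\tau}^{-1}\exp(\pm\tau\zeta e_1)d_{\sqrt\tau}$ by \eqref{scale}, and the claim follows from the choice of $\zeta$.

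Now take a compact subset of $\mathcal A_-$. The right factors send it uniformly to $x_-$. The middle factors move the result into a fixed compact subset of $\mathcal A_+$. The left factors send that set uniformly to $x_+$.

\textbf{Case (b): $\tau=\infty$.} Apply \eqref{scale} with $\lambda=1/s_j$ to get
\[\gamma_j=d_{s_j}^{-1}\exp(\pm\tau_j\zeta e_1)\,d_{s_j}.\]
Since $s_j\leq1$, the right factor maps each polydisc of $\mathcal A_-$ centered at $x_-$ into itself. The left factor does the same for polydiscs of $\mathcal A_+$ centered at $x_+$. The middle factors contract from $x_+$ to $x_+$ by Lemma \ref{principal}(i), and hence so do the $\gamma_j$.
\end{proof}

\section{Topology of fibers}\label{sec:fibers}
\subsection{Three-dimensional flag varieties}
The $h$-cobordism theorem is not available when $n=3$, so we use the handle decomposition.

\begin{prop}\label{three}
Let $n=3$ and $b=b_2(\F)$. Then $M\cong\#^b(S^2\times S^2)$ if $\F$ is spin, and $M\cong\#^b(\CP^2\#\overline{\CP}{}^2)$ otherwise.
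\end{prop}
\begin{proof}
By Remark \ref{codim}, $\Phi$ is the union of the $b$ Schubert curves, one for each $\alpha\in\eta$. The circle $C$ rotates the curve of $\alpha$ with weight $\alpha(h)$. If $\alpha,\beta\in\eta$ are distinct, then $s_\beta W_\eta\in I$ and $s_\alpha s_\beta W_\eta\notin I$, so $\alpha\in\theta$ and $\alpha(h)>0$. Thus either $C$ has finitely many fixed points in $\Phi_-=\w\Phi$, or $b=1$ and $\Phi_-$ is a sphere fixed pointwise. In both cases, Proposition \ref{handles} shows that $Y$ consists of a $0$--handle and $b$ $2$--handles.

The double of such a $4$--manifold is $\#^b(S^2\times S^2)$ if the manifold is spin, and $\#^b(\CP^2\#\overline{\CP}{}^2)$ otherwise \cite[Corollary 5.1.6]{GS}. Now $V\cong\inte Y\times\C$, and $\F\setminus V$ has real codimension $4$. So $Y$ is spin exactly when $\F$ is.
\end{proof}

\begin{corr}\label{indep}
For every admissible $\iota$, the fiber $M_\iota$ is diffeomorphic to $M_\pr$.
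\end{corr}
\begin{proof}
For $n=3$, use Proposition \ref{three}. For $n\geq4$, the $h$-cobordism of Theorem \ref{hcob} is simply connected of dimension $2n-1\geq7$, so it is a product.
\end{proof}

\subsection{Smooth thickenings}
\begin{prop}\label{smooth}
If $\Phi$ is smooth, then its normal bundle $\nu$ has a nowhere vanishing holomorphic section, and $M\cong S(\nu/\R\sigma)$ for every such section $\sigma$.
\end{prop}
\begin{proof}
We work with the translate $\Phi_-$. Each $X\in\mathfrak n$ gives a holomorphic section $\sigma_X$ of $\nu$. These sections span every fiber, because $\mathfrak g=\mathfrak n\oplus\mathfrak b^-$ and $B^-$ preserves $\Phi_-$. By Sard's theorem, there is a principal $X$ for which $\sigma_X$ is transverse to the zero section. Its zero set is a closed complex submanifold dual to the Euler class of $\nu$. This class vanishes, since $\Phi_-$ is isotopic in $\F$ to the disjoint submanifold $\Phi_+$. A non-empty closed complex submanifold of a projective manifold is not null-homologous, so $\sigma_X$ has no zeros.

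Multiply $X$ by a number $\zeta$ as in Lemma \ref{principal}(ii). Then $\exp(tX)\Phi_-$ misses $\Phi_-$ for all real $t\neq0$. Hence $\Phi_-\to V/\exp(\R X)$ is an embedding with normal bundle $\nu/\R\sigma_X$, and it is a homotopy equivalence. The normal bundle has rank at least $3$, so its sphere bundle is simply connected. By Lemmas \ref{principal}(iii) and \ref{top}(ii), this sphere bundle is $h$-cobordant to $M_\pr$. For $n\geq4$ it is therefore diffeomorphic to $M$. For $n=3$ we have $\Phi=\CP^1$, and the sphere bundle is the trivial or the non-trivial $S^2$--bundle according to whether $\F$ is spin. It is then diffeomorphic to $M$ by Proposition \ref{three}.

Finally, the nowhere vanishing sections form a Zariski open subset of $H^0(\Phi,\nu)$, which is connected. So the smooth bundle $\nu/\R\sigma$ does not depend on $\sigma$.
\end{proof}

We now derive the table in the introduction, using $\nu/\R\sigma\cong(\nu/\C\sigma)\oplus\R$.

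\begin{xmpl}
For $\CP^{2k-1}$ and for the quadric in $\CP^{2k}$, the Bruhat order is a chain of $2k$ elements. Its lower half gives a linear subspace $\Phi=\mathbb P(L)\cong\CP^{k-1}$. In the first case $\nu=\mathcal O(1)^{\oplus k}$, and the Euler sequence gives $\nu/\C\sigma=T\Phi$. In the second case, write $\C^{2k+1}=L\oplus\C\oplus L^*$. At a line $\ell\subseteq L$ the normal space is
\[\Hom(\ell,\ell^\perp/L)=\Hom\big(\ell,\C\oplus(L/\ell)^*\big),\]
so $\nu=\mathcal O(1)\oplus T^*\Phi(2)$.
\end{xmpl}

\begin{xmpl}\label{iso}
The Schubert cells of $\LL_m$ are indexed by sequences of $\lfloor m/2\rfloor$ signs, and $w_0$ changes all signs. The sequences starting with $+$ form a balanced ideal. For this ideal, $\F_\theta$ is the variety of isotropic lines, transverse means non-orthogonal, and
\[\Phi_\ell=\{L:\ell\subseteq L\}\cong\LL_{m-2},\qquad\mathcal U_L=L/\ell.\]
For even $m$, the normal space at $L$ is $\Hom(\ell,\C^m/L)\cong L^*$. So $\nu\cong\mathcal O\oplus\mathcal U^*$ and $M\cong S(\mathcal U\oplus\R)$.

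For odd $m$, the normal space is $\Hom(\ell,\ell^\perp/L)$. The line subbundle $L^\perp/L$ is self-dual, hence trivial, and the quotient is again $\mathcal U^*$. Taking real parts, for a definite real form of $\C^{m-2}$, embeds $\mathcal U$ in the trivial bundle $\R^{m-2}$ with corank one. So $\mathcal U\oplus\R$ is trivial and $M\cong\LL_{m-2}\times S^{m-3}$.
\end{xmpl}

\section{Topology of quotient manifolds}\label{sec:quot}
To compare total spaces, we rebuild $\W_\iota$ from a circle action on $\F$ and a neighborhood of one thickening. The thickening can then be moved while the circle action stays fixed.

\subsection{A surgery description}
Let $\T=C/\{\pm1\}$, identified with the unit circle by $d_\lambda\mapsto\lambda^2$. Suppose that $\T$ acts smoothly on $\F$, and let $Q$ be the manifold of free orbits.

\begin{defn}
A \emph{block} is a compact codimension zero submanifold $Z\subseteq Q$ over which the circle bundle is trivial, with $Z$ and $\partial Z$ connected and simply connected. It \emph{carries} $x\in\F_\theta$ if $\T$ acts freely at the points of $\Phi_x$ and the projection maps $\Phi_x$ into $\inte Z$ by a homotopy equivalence.
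\end{defn}

Given a block $Z$, let $X_Z$ be the complement in $\F$ of the preimage of $\inte Z$. A section over $\partial Z$ identifies $\partial X_Z$ with $\T\times\partial Z$. This identification is unique up to isotopy, because $\partial Z$ is simply connected. Let $S_0$ be $S$ with $2g-2$ open discs removed, and identify the oriented boundary of each disc with $\T$. Gluing one copy of $X_Z$ to each boundary component of $S_0\times\partial Z$ gives a closed manifold $\W(Z)$.

\begin{lem}\label{nested}
If $Z'\subseteq\inte Z$ are blocks whose inclusion is a homotopy equivalence, then $\W(Z')\cong\W(Z)$.
\end{lem}
\begin{proof}
By Lemma \ref{top}(ii), $A=Z\setminus\inte Z'$ is a simply connected $h$-cobordism. We have $X_{Z'}=X_Z\cup(\T\times A)$. So $\W(Z)$ and $\W(Z')$ are obtained by gluing copies of $X_Z$ to
\[S_0\times\partial Z\qquad\text{and}\qquad(S_0\times\partial Z')\cup(\partial S_0\times A)\]
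respectively. The manifold $S_0\times A$ is an $h$-cobordism between these two, relative to their common boundary. It has dimension $2n+1\geq7$ and free fundamental group, so it is a product.
\end{proof}

\begin{defn}
Let $K$ be a compact connected Lie group acting smoothly on $\F$, commuting with $\iota$ and preserving each $\Phi_t$. Let $c:S^1\to K$ be a null-homotopic homomorphism. The action $\kappa(\lambda)=\iota(d_\lambda)c(\lambda)$ is a \emph{twist} of $\iota$ if $\kappa(-1)$ acts trivially on $\F$. We then regard $\kappa$ as an action of $\T$.
\end{defn}

\begin{lem}\label{surgery}
For every twist of $\iota$, there is a block $Z$ carrying $\xi(1)$ with $\W(Z)\cong\W_\iota$.
\end{lem}
\begin{proof}
Apply Abels' theorem to $H\times K$ to make $p$ invariant under $K$. Then $C\times K$ acts on $M$. The principal $K$--bundle $\PP\times_cK$ over $S$ is trivial, because $c$ is null-homotopic. So replacing the action of $C$ on $M$ by $\kappa$ does not change the associated bundle. Thus $\W_\iota$ is associated, through $\kappa$, to a principal $\T$--bundle of Euler number $\pm(2g-2)$.

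The action of $\T$ on $\F$ covers the rotation action on $\overline{\HH^2}$. Let $D$ be the closed disc of Euclidean radius $1/2$ about $0$, and put
\[Z=\bar p^{-1}(\overline{\HH^2}\setminus\inte D)/\T\subseteq Q.\]
The set $\bar p^{-1}([1/2,1])$ is a continuous section over $Z$, and $\partial Z\cong p^{-1}(1/2)\cong M$. The semiflow $\exp(t(E+F))$, $t\geq0$, preserves this section and $\Phi_1$. By the continuity of $\bar p$, it moves the section into every neighborhood of $\Phi_1$. Lemma \ref{top}(i) shows that $Z$ is a block carrying $\xi(1)$.

Let $b_z\in\exp(\mathfrak m)$ take $0$ to $z$. The map $(z,f)\mapsto b_zf$ identifies $D\times M$ with $X_Z$. For $u\in\T$ and $f\in M$ we have $u\cdot b_{1/2}f=b_{u/2}(u\cdot f)$. So $\W(Z)$ is the $M$--bundle over $S$ which is trivial over $S_0$ and has the action of $\T$ as its clutching loop around each of the $2g-2$ discs. This is the bundle described above.
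\end{proof}

Assume now that $\Phi$ is smooth. Call $x\in\F_\theta$ \emph{regular} if $ux$ is transverse to $x$ for all $u\in\T\setminus\{1\}$ and the generator of $\T$ is nowhere tangent to $\Phi_x$. In that case $\Phi_x$ embeds smoothly in $Q$.

\begin{prop}\label{path}
Suppose that $\Phi$ is smooth and that $\kappa$ is a twist of both $\iota$ and $\iota'$, with limit maps $\xi$ and $\xi'$. Suppose that there is a path $x_s$ from $x_0=\xi(1)$ to $x_1=\xi'(1)$ with $x_s$ regular for all $s>0$. Then $\W_\iota\cong\W_{\iota'}$.
\end{prop}
\begin{proof}
If $x$ is regular, then $\Phi_x\subseteq Q$ has codimension at least $3$, so its closed tubular neighborhoods are blocks. Any two blocks carrying $x$ contain a common one in their interiors. By Lemma \ref{nested}, the diffeomorphism type of $\W(Z)$ is the same for all blocks $Z$ carrying $x$. Denote it by $\W(x)$.

A block carrying a flag $x$, regular or not, also carries $\gamma x$ for all $\gamma\in G$ near $1$. So $\W(x_s)$ is locally constant on $(0,1]$. By Lemma \ref{surgery}, it is $\W_\iota$ for small $s$ and $\W_{\iota'}$ for $s=1$.
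\end{proof}

\subsection{For $G=\Sp(m,\C)$ or $\SO(m,\C)$, $\Omega\subseteq\LL_m$}
We use the ideal of Example \ref{iso}, and denote the bilinear form by $\omega$. Let $\rho_l$ be the irreducible representation of $\SL(2,\C)$ of dimension $l$. Put $\delta=2$ for even $m$ and $\delta=3$ for odd $m$. Let $\iota_{\min}$ be the sum of $\rho_\delta$ and a trivial representation. It is unique up to conjugacy in $G$.

\begin{prop}\label{isoW}
For every admissible $\iota$, the manifold $\W_\iota$ is diffeomorphic to $\W_{\iota_{\min}}$.
\end{prop}
\begin{proof}
\textbf{Step 1 -- A twist of $\iota$.} Decompose $\C^m$ under $\iota$. If $j\not\equiv m\pmod2$, then $\omega$ induces a symplectic form on the multiplicity space of $\rho_j$. Let $K$ be the product of compact symplectic groups of these spaces. Choose a homomorphism $c:S^1\to K$ with $c(-1)=-1$ in every factor. It is null-homotopic, and $\kappa(\lambda)=\iota(d_\lambda)c(\lambda)$ satisfies $\kappa(-1)=(-1)^{m-1}$.

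Admissibility says that the largest eigenvalue of $h$ on $\C^m$ is simple. So the largest irreducible summand $R\cong\rho_l$ has multiplicity one. It follows that $l\equiv m\pmod2$, that $l\geq\delta$, that $\omega|_R$ is non-degenerate, and that $K$ acts trivially on $R$. The map $\xi$ is the rational normal curve in $\mathbb P(R)$. Hence $\kappa$ is a twist.

\textbf{Step 2 -- A path of regular lines.} For $v\in R$ with weight components $v_a$, set
\[D_v(\lambda)=\omega(v,\kappa(\lambda)v)=\sum_a\omega(v_{-a},v_a)\lambda^a.\]
Suppose that the zeros of $D_v$ on the unit circle are exactly $\pm1$, and have order $\delta-1$. We claim that $[v]$ is regular. It is isotropic because $D_v(1)=0$, and the transversality condition is immediate. If the generator of $\T$ were tangent to $\Phi_{[v]}$ at $L$, then $hv\in L$. This would give $\omega(v,hv)=0$ and $\omega(v,h^2v)=-\omega(hv,hv)=0$. Then $D_v$ would vanish to order at least $3$ at $1$, a contradiction.

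Put $y=\lambda-\lambda^{-1}$. On $R=\operatorname{Sym}^{l-1}\C^2$, the pairing of two pure powers is a constant times the $(l-1)$--st power of a determinant. So $\xi(1)$ is spanned by a vector $v$ with $D_v=y^{l-1}$, all of whose weight components are non-zero. For $s\in[0,1]$ let
\[D_s=y^{\delta-1}\big((1-s)y^2-s\big)^{(l-\delta)/2}.\]
The exponents of this Laurent polynomial are weights of $R$, and $D_s(\lambda^{-1})=(-1)^{m-1}D_s(\lambda)$. On the unit circle $y^2\in[-4,0]$. So for $s>0$, the zeros of $D_s$ there are exactly $\pm1$, with order $\delta-1$.

We lift $D_s$ to a path $v(s)$ starting at $v$. For each $a>0$, keep $v_a$ fixed and rescale $v_{-a}$ to match the coefficient of $\lambda^a$. The coefficient of $\lambda^{-a}$ then matches by symmetry. For odd $m$, also rescale $v_0$ by a continuous square root to match the constant term. This term never vanishes, as it is the mean over the circle of a non-zero function that does not change sign. The lines $[v(s)]$ are regular for $s>0$.

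Since $D_1=\pm y^{\delta-1}$, we have $v(1)_{-a}=0$ for $a\geq\delta$. Continue the path by shrinking the components of weight $a\geq\delta$ to zero. This does not change $D_v$, so the lines stay regular. We arrive at a regular line $[v']$ in the sum $R'$ of the weight spaces of $R$ with $|a|<\delta$.

\textbf{Step 3 -- The second homomorphism.} The space $R'$ is non-degenerate of dimension $\delta$. So there is a conjugate $\iota'$ of $\iota_{\min}$ which is irreducible on $R'$, is trivial on $R'^\perp$, and satisfies $\iota'(d_\lambda)=\kappa(\lambda)$ on $R'$. Every isotropic line of $R'$ is a value of $\xi'$. As $[v']$ is not fixed by $\kappa$, it equals $\xi'(t)$ with $t\neq0,\infty$. Conjugating $\iota'$ by some $\iota'(d_\mu)$, we may assume that $t=1$.

Write $\kappa(\lambda)=\iota'(d_\lambda)c'(\lambda)$, where $c'$ is trivial on $R'$. For even $m$, the circle $c'$ lies in a maximal compact subgroup of $\Sp(R'^\perp)$, which is simply connected. For odd $m$, identify $\LL_m$ with one family of maximal isotropic subspaces of $\C^m\oplus\C$, by intersecting them with $\C^m$. Then $\SO(R'^\perp\oplus\C)$ acts on $\LL_m$, commutes with $\iota'$, and preserves the thickening of each isotropic line in $R'$. A maximal compact subgroup containing $c'$ is isomorphic to $\SO(m-2)$, whose fundamental group is $\Z/2$. Since $c'(-1)=1$, the loop $c'$ is twice another loop, so it is null-homotopic.

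In both cases $\kappa$ is a twist of $\iota'$, and Proposition \ref{path} applies.
\end{proof}

It remains to identify $\W_{\iota_{\min}}$. For odd $m$ this is an instance of the twistor construction of Seade and Verjovsky \cite{SV}. For even $m$ the fiber is a base of a pencil in the sense of Davalo \cite{Dav}, and we include the short verification.

\begin{prop}\label{models}
The manifold $\W_{\iota_{\min}}$ is as described in Theorem B(i).
\end{prop}
\begin{proof}
Let $m=2k+1$. Choose a real form $\R^{m,1}$ of $\C^m\oplus\C$ in which $\iota_{\min}(H)$ is the standard $\SO_0(2,1)$. Each maximal isotropic subspace of $\C^m\oplus\C$ contains exactly one real null line. The resulting map $\LL_m\to S^{2k}$ is the twistor fibration, whose fibers consist of the positively oriented orthogonal complex structures on the tangent spaces. The group $\SO_0(m,1)$ acts on it by derivatives of conformal maps. The $\Phi_t$ with $|t|=1$ are the fibers over a round circle. The complement of this circle is equivariantly conformal to $\HH^2\times S^{2k-2}$, so the quotient is the twistor space of $S\times S^{2k-2}$.

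Let $m=2k$. Identify $\LL_m$ with the adjoint orbit $\{J\in\mathfrak{sp}(k):J^2=-1\}$. The group $\SU(2)=\Sp(1)$ acts through the upper left entry, with $C$ generated by $i$, and its moment map is $\mu(J)=J_{11}$. For a unit imaginary quaternion $u$, put $\mu_u=\langle\mu,u\rangle$. The critical points of $\mu_u$ are the $J$ commuting with $\diag(u,0,\dots,0)$, and at those points $\mu=\pm u$. The K\"ahler gradients of the $\mu_u$ with $u\perp i$ are, up to scale, the fields of $\mathfrak m$.

Set $M'=\mu^{-1}(\R i)$. Each $\Phi_t$ with $|t|=1$ is fixed pointwise by the circle generated by some $u\perp i$, so $M'\subseteq\Omega$. For every $u\perp i$, the function $\mu_u$ vanishes on $M'$ and is strictly increasing along its gradient lines through $M'$. Hence $M'$ is a submanifold of codimension $2$ transverse to $\mathfrak m$, and $\exp(X)M'$ misses $M'$ for all non-zero $X\in\mathfrak m$. Lemma \ref{slice} gives $M'\cong M$. Finally, the pullback by $\psi$ of the Hopf bundle $\Sp(1)\to S^2$ has Euler number $\pm(g-1)$. The associated $M'$--bundle is $\{(x,J):\mu(J)\in\R\psi(x)\}$.
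\end{proof}

\subsection{For $G=\SL(3,\C)$, $\Omega\subseteq\Flag(\C^3)$}
We distinguish the two quotients by their integral cohomology rings. Let $s\in H^2(\W)$ be the pullback of the generator of $H^2(S)$. Since $M$ is simply connected, $\Z s$ is the kernel of $H^2(\W)\to H^2(M)$. It is also the subgroup generated by products of classes of degree one. So the following property depends only on the ring $H^*(\W)$.
\begin{enumerate}[label=$(\ast)$]
\item There is a subgroup $A\subseteq H^2(\W)$ with $A+\Z s=H^2(\W)$, such that every product of three elements of $A$ is divisible by $2g-2$ in $H^6(\W)\cong\Z$.
\end{enumerate}

\begin{prop}\label{flagW}
Property $(\ast)$ holds for $\iota=\rho_3$ and fails for $\iota=\rho_2\oplus\rho_1$.
\end{prop}
\begin{proof}
\textbf{The irreducible case.} Here $-1$ acts trivially, so $\W$ is associated to the unit tangent bundle of $S$. It is therefore the pullback of an $M$--bundle $\W_1\to S^2$ by a map of degree $2g-2$. Let $A$ be the image of $H^2(\W_1)$. The Wang sequence and $H^1(M)=0$ show that $H^2(\W_1)\to H^2(M)$ is onto, so $A+\Z s=H^2(\W)$. The map $\W\to\W_1$ has degree $\pm(2g-2)$, which gives the divisibility.

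\textbf{The reducible case.} Write a flag as a pair $([x],[y])$ of a vector and a covector with $\sum x_jy_j=0$, and let $\SL(2,\C)$ act on the first two coordinates. The thickening of a flag consists of the flags sharing its line or its plane. So $V$ is given by $(x_2,x_3)\neq0$ and $(y_1,y_3)\neq0$. The element $u_t$ replaces $(x_1,y_2)$ by $(x_1+tx_2,y_2-ty_1)$. Consider the map
\[V\to\CP^1\times\CP^1,\qquad([x],[y])\mapsto([x_2:x_3],[y_1:y_3]).\]
Its fibers are the solution sets in $(x_1,y_2)$ of $x_1y_1+x_2y_2=-x_3y_3$. Each is one $U$--orbit, except that the fiber over $([0:1],[0:1])$ is empty. So $V/U$ is the complement of that point, and $C$ rotates both factors with weight $\pm1$.

The spheres $\{[1:0]\}\times\CP^1$ and $\CP^1\times\{[1:0]\}$ in $V/U\cong\inte Y$ are $C$--invariant. They have self-intersection zero and meet once, transversely. By Proposition \ref{double}, their associated bundles are $4$--dimensional submanifolds in one half of $\W$. Let $a_1,a_2\in H^2(\W)$ be the dual classes, and let $b_1,b_2$ be the corresponding classes from the other half. With suitable orientations,
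\[a_jb_k=0,\qquad a_1^2s=0,\qquad a_1a_2s=1,\qquad b_1b_2s=-1,\qquad a_1^2a_2=\pm(g-1).\]
Indeed, the last number is the degree of the line bundle associated to $\PP$ by a normal weight at $([1:0],[1:0])$.

If $A$ were as in $(\ast)$, it would contain classes $a_j'=a_j+m_js$ and $b'_j=b_j+n_js$ for some integers $m_j,n_j$. Using $s^2=0$, we find
\[(a_1')^2a_2'+2a_1'b_1'b_2'=\big(\pm(g-1)+2m_1\big)-2m_1=\pm(g-1).\]
This is not divisible by $2g-2$.
\end{proof}

\subsection{Summary}
Theorem A(i) follows from the construction of $Y$ and Proposition \ref{double}. Part (ii) follows from Corollary \ref{indep} and Proposition \ref{handles}(i). Parts (iii) and (iv) are Propositions \ref{smooth} and \ref{three}. Theorem B consists of Propositions \ref{isoW}, \ref{models} and \ref{flagW}. For the three varieties of \cite{Hart}, the outcome is as follows.
\[\renewcommand{\arraystretch}{1.2}\begin{array}{c|c|c}
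\F&M&\text{irreducible and reducible quotients}\\\hline
\Flag(\C^3)&\#^2(S^2\times S^2)&\text{not homotopy equivalent}\\
\CP^3&S^2\times S^2&\text{diffeomorphic}\\
\Lag(\C^4)&\CP^2\#\overline{\CP}{}^2&\text{diffeomorphic}
\end{array}\]

\end{document}
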